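\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[Graph $a$-numbers are Betti numbers]{A short proof that graph $a$-numbers are Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Park proved that the rational Betti numbers and the Euler characteristic of the real toric manifold over a graph associahedron are the graph invariants $a_i(G)$ and $b(G)$. We give a short proof that works directly with cellular chains. Its main step is an induction on the number of vertices along one exact sequence, and no shellability, duality or poset topology is needed. For complete graphs, the exact sequence becomes the classical triangle recurrence for the Euler zigzag numbers.
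\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a finite simple graph with vertex set $V$, and write $G|_U$ for the subgraph induced on $U\subseteq V$. Choi and Park \cite{CP} defined the \emph{signed $a$-number} $sa(G)$ by three rules:
\begin{itemize}
    \item $sa$ is multiplicative over connected components, and $sa(\varnothing)=1$.
    \item A connected graph of odd order has $sa(G)=0$.
    \item A nonempty connected graph of even order has $\sum_{U\subseteq V}sa(G|_U)=0$.
\end{itemize}
From it they formed the invariants
$$
    a(G)=|sa(G)|,\qquad a_i(G)=\sum_{|U|=2i}a(G|_U),\qquad b(G)=\sum_{U\subseteq V}sa(G|_U).
$$

These numbers have a topological meaning. A \emph{tube} is a nonempty set $I\subseteq V$ for which $G|_I$ is connected, and $\B(G)$ denotes the set of tubes. The \emph{graph associahedron} \cite{CD,P} is the Minkowski sum
$$
    P_{\B(G)}=\sum_{I\in\B(G)}\conv\{e_v\mid v\in I\}\subset\R^V .
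$$
It is a Delzant polytope, so it determines a smooth projective toric variety. Let $M(G)$ be the real locus of this variety. Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[{\cite[Theorem~1.1]{CP}}]\label{thm:main}
    For every finite simple graph $G$, connected or not, the rational Betti numbers and the Euler characteristic of $M(G)$ satisfy
    $$
        \beta_i(M(G))=a_i(G)\quad\text{and}\quad\chi(M(G))=b(G).
    $$
\end{theorem}

The proof in \cite{CP} starts from the formula of Suciu and Trevisan \cite{ST} (see also \cite{CP2,CC}), which splits the homology into summands indexed by the subsets $T\subseteq V$ of even cardinality. The difficulty is to show that the summand of $T$ lies in degree $|T|/2$. Choi and Park reduce this to the case $T=V$ by a sequence of homotopy equivalences and a join decomposition. They then apply Alexander duality, subdivide the resulting complex to the order complex of a poset of even subgraphs, prove that this poset is locally semimodular, and invoke a shellability theorem of Bj\"orner \cite{B}.

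The later treatments that we know also pass through posets. Park and Park \cite{PP} studied the shellability of the corresponding posets for multigraphs. Choi and Yoon proved EL-shellability for chordal building sets \cite{CY1}, and they use local semimodularity again in \cite{CY3}. An earlier theorem of Rains \cite{R} expresses the homology of real De Concini--Procesi models, modulo $2$-torsion, by cohomology groups of posets, which then remain to be computed.

We keep two ideas from the earlier work: the splitting indexed by $T$, which we derive in a few lines, and the plan of \cite{CP} to confine each summand to one degree and then read off its dimension from an Euler characteristic. The new ingredient is a family of complexes $C(W,S)$, indexed by $S\subseteq W\subseteq V$, in which the summand of $T$ is $C(V,\varnothing)$. Asking whether a vertex $x$ is covered by a tube gives an exact sequence
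$$
    0\to C(W,S)\to C(W,S\cup\{x\})\to C(W\setminus\{x\},S)\to 0 .
$$
If $|W\cap T|$ is even we enlarge $S$, and if it is odd we shrink $S$, keeping $S$ connected, until the complex is visibly acyclic. This one induction replaces all the steps listed above, and it treats all $T$ and all $G$ at once. Apart from elementary algebra and cellular homology, we use only the list of faces of $P_{\B(G)}$ and the standard gluing description of a real toric manifold.

The same sequence computes $a$-numbers using additions only.

\begin{corollary}\label{cor:triangle}
    There are nonnegative integers $E(W,S)$, defined for $S\subseteq W\subseteq V$ with $S$ empty or a tube, such that $E(W,\varnothing)=a(G|_W)$ and the following hold, where $S'=S\cup\{x\}\subseteq W$ is a tube and $x\notin S$.
    \begin{enumerate}
        \item $E(\varnothing,\varnothing)=1$.
        \item If $|W|$ is odd, then $E(W,\varnothing)=0$ and
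        $$E(W,S')=E(W,S)+E(W\setminus\{x\},S).$$
        \item If $|W|$ is even, then $E(W,D)=0$ for every component $D$ of $G|_W$, and
        $$E(W,S)=E(W,S')+E(W\setminus\{x\},S).$$
    \end{enumerate}
\end{corollary}

For a complete graph, these rules produce the Seidel--Entringer--Arnold triangle \cite{MSY}. A different formula with nonnegative terms, based on adding an edge, is due to Choi and Yoon \cite{CY2}.

The paper has four further sections. In Section~\ref{sec:anumber}, we write $a$-numbers as signed counts of nested sets. Section~\ref{sec:pre} recalls the cell structure of $M(G)$. In Section~\ref{sec:complex}, we define $C(W,S)$ and locate its cohomology. Theorem~\ref{thm:main} and Corollary~\ref{cor:triangle} are deduced in Section~\ref{sec:betti}.

\section{$a$-numbers and nested sets}\label{sec:anumber}

By a \emph{component} of a set $U\subseteq V$ we mean the vertex set of a connected component of $G|_U$. We abbreviate $A\cup\{x\}$ to $A+x$ and $A\setminus\{x\}$ to $A-x$.

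\begin{definition}
    A set $N$ of tubes, possibly empty, is \emph{nested} if any two of its members are either comparable under inclusion, or disjoint and joined by no edge. Its \emph{support} is $\supp N=\bigcup_{I\in N}I$.
\end{definition}

The maximal members of a nested set are exactly the components of its support.

Fix $T\subseteq V$. A set $U\subseteq V$ is called \emph{$T$-even} or \emph{$T$-odd} according to the parity of $|U\cap T|$. A nested set is \emph{$T$-even} if all its members are. In that case its support is $T$-even too, being the disjoint union of the maximal members.

\begin{lemma}\label{lem:count}
    For every $U\subseteq V$,
    $$
        \sum_N(-1)^{|N|}=(-1)^{|U\setminus T|}\,sa(G|_{U\cap T}),
    $$
    where $N$ runs over the $T$-even nested sets with support $U$.
\end{lemma}

\begin{proof}
    By induction on $|U|$, at most one function $f$ on the subsets of $V$ has the following properties:
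    \begin{enumerate}[(a)]
        \item $f(U)$ is the product of $f(D)$ over the components $D$ of $U$, and $f(\varnothing)=1$;
        \item $f(U)=0$ if $U$ is a $T$-odd tube;
        \item $\sum_{A\subseteq U}f(A)=0$ if $U$ is a $T$-even tube.
    \end{enumerate}
    We check that both sides have them.

    The left side satisfies (a), because a nested set is chosen independently in each component. It satisfies (b), because the sum is then empty. For (c), adding or removing the tube $U$ is a sign-reversing involution on the $T$-even nested sets with support contained in $U$.

    The right side satisfies (a) and (b) by the first two rules for $sa$. Its sum over $A\subseteq U$ equals
    $$
        \Bigl(\sum_{A'\subseteq U\setminus T}(-1)^{|A'|}\Bigr)\Bigl(\sum_{A''\subseteq U\cap T}sa(G|_{A''})\Bigr).
    $$
    The first factor vanishes if $U\not\subseteq T$. If $U\subseteq T$ is a $T$-even tube, the second factor vanishes by the third rule for $sa$.
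\end{proof}

For $T=V$, the lemma is a nested set counterpart of the description of $sa(G)$ as a M\"obius number in \cite[Section~4]{CP}.

\section{Preliminaries}\label{sec:pre}

\subsection{Faces of graph associahedra}

Put $P=P_{\B(G)}$ and $e_I=\sum_{v\in I}e_v$. Note that a nested set has support $V$ if and only if it contains all components of $V$.

\begin{theorem}[{\cite[Theorem~7.4, Propositions~7.5 and~7.10]{P}}]\label{thm:faces}
    The polytope $P$ is Delzant in its affine span. Its nonempty faces $F_N$ are indexed by the nested sets $N$ with support $V$. The face $F_N$ consists of the points at which all the functionals $\langle e_I,\cdot\,\rangle$, $I\in N$, attain their minimum on $P$. It has dimension $|V|-|N|$, and $F_{N'}\subseteq F_N$ if and only if $N\subseteq N'$.
\end{theorem}

Each $I\in N$ has a vertex lying in no smaller member of $N$. So the vectors $e_I$, $I\in N$, are independent, and they form a basis of the normal space of $F_N$ in $\R^V$.

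Fix a total order on $\B(G)$ and an orientation of $\R^V$. For $N=\{I_1>\dots>I_r\}$, orient $F_N$ so that $-e_{I_1},\dots,-e_{I_r}$, followed by the orientation of $F_N$, give the orientation of $\R^V$. Modulo the normal space of $F_N$, the vector $-e_I$ is the outward normal to the facet $F_{N+I}$ of $F_N$. Moving it from the end of the list to its place in the order shows that the incidence number of $F_N$ and $F_{N+I}$ is
\begin{equation}\label{eq:sign}
    \varepsilon(N,I)=(-1)^{|\{J\in N\,\mid\, J<I\}|}.
\end{equation}
This is the usual sign of the simplicial coboundary.

\subsection{Real toric manifolds and their cells}

Consider a Delzant polytope $Q$ whose normal fan has lattice $L$. Its real toric manifold is obtained from $Q\times L/2L$ by identifying $(p,g)$ with $(p,h)$ whenever $g-h$ is a sum of primitive normal vectors, taken modulo $2$, of facets containing $p$. See \cite[Section~1]{DJ} or \cite[Chapter~11, Section~5]{GKZ}.

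For our polytope $P$, the lattice $L$ is the quotient of $\Z^V$ by the vectors $e_D$, where $D$ runs over the components of $V$. The primitive normal vectors are, up to sign, the images of the remaining $e_I$. Put $\Gamma=\Z_2^V$, and let $\Gamma_N\subseteq\Gamma$ be spanned by the reductions of the $e_I$, $I\in N$. If $\supp N=V$, then $\Gamma_N$ already contains each $e_D$. Hence $M(G)$ is obtained from $P\times\Gamma$ by identifying $(p,g)$ with $(p,h)$ whenever $p\in F_N$ and $g-h\in\Gamma_N$ for some $N$.

Thus $M(G)$ has one cell $(N,g+\Gamma_N)$, a copy of the oriented face $F_N$, for each nested set $N$ with support $V$ and each coset of $\Gamma_N$. The cellular boundary is
\begin{equation}\label{eq:boundary}
    \partial(N,g+\Gamma_N)=\sum_I\varepsilon(N,I)\,(N+I,\,g+\Gamma_{N+I}),
\end{equation}
where $I\notin N$ runs over the tubes such that $N+I$ is nested. The group $\Gamma$ acts by translating the cosets, and this action commutes with $\partial$.

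\section{The cochain complex $C(W,S)$}\label{sec:complex}

Throughout this section $T\subseteq V$ is fixed. For $W\subseteq V$, the $T$-even nested sets with support contained in $W$ form a simplicial complex. Its augmented rational cochain complex has these nested sets as a basis, and its differential is
\begin{equation}\label{eq:delta}
    \delta N=\sum_I\varepsilon(N,I)\,(N+I).
\end{equation}
Here $I\notin N$ runs over the $T$-even tubes in $W$ such that $N+I$ is nested. We place $N$ in degree $|N|$.

\begin{definition}
    For $S\subseteq W\subseteq V$, let $C(W,S)=C_T(W,S)$ be the span of the $T$-even nested sets $N$ with
    $$
        W\setminus S\subseteq\supp N\subseteq W .
    $$
    It is a subcomplex, since $\delta$ can only enlarge supports. We write $H^j(W,S)=H^j_T(W,S)$ for its cohomology.
\end{definition}

In other words, $S$ is the set of vertices of $W$ that may be left uncovered.

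Let $x\in W\setminus S$. The basis elements of $C(W,S+x)$ that cover $x$ span $C(W,S)$. The others form the basis of $C(W-x,S)$. In the quotient by $C(W,S)$, exactly those terms of \eqref{eq:delta} with $x\in I$ disappear, so this quotient is the complex $C(W-x,S)$. We obtain a long exact sequence
\begin{equation}\label{eq:les}
    H^{j-1}(W-x,S)\to H^j(W,S)\to H^j(W,S+x)\to H^j(W-x,S).
\end{equation}

\begin{lemma}\label{lem:ends}
    Let $W\subseteq V$.
    \begin{enumerate}
        \item If $W$ is $T$-odd and $S\subseteq W\setminus T$, then $C(W,S)=0$.
        \item If $W$ is $T$-even and $D$ is a component of $W$, then $H^*(W,D)=0$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (1) Every set between $W\setminus S$ and $W$ is $T$-odd, so none is the support of a $T$-even nested set.

    (2) Each tube in $W$ lies in $D$ or in $W\setminus D$. If $D$ is $T$-odd, then so is $W\setminus D$. Hence $W\setminus D$ is not the support of a $T$-even nested set, and $C(W,D)=0$.

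    If $D$ is $T$-even, then adding or removing the tube $D$ preserves the basis of $C(W,D)$. The usual contraction of a cone therefore applies. For a basis element $N$ with $D\notin N$, put $h(N)=0$ and $h(N+D)=\varepsilon(N,D)\,N$. Then $\delta h+h\delta=\mathrm{id}$.
\end{proof}

Put $d(W)=|W|-\lceil|W\cap T|/2\rceil$. For $x\in W$ we have
\begin{equation}\label{eq:d}
    d(W-x)=\begin{cases}
        d(W), & \text{if $W$ is $T$-odd and $x\in T$;}\\
        d(W)-1, & \text{otherwise.}
    \end{cases}
\end{equation}
The next proposition is the main step of the proof.

\begin{proposition}\label{prop:key}
    Let $S\subseteq W\subseteq V$, where $S$ is empty or a tube. If $H^j(W,S)\neq0$, then $S\subseteq T$ and $j=d(W)$.
\end{proposition}

\begin{proof}
    We use induction on $|W|$. The complex $C(\varnothing,\varnothing)$ is $\Q$ in degree $0$, so assume $W\neq\varnothing$. Observe that if $A\subseteq B$ and each of $A,B$ is empty or a tube, then $A$ can be grown to $B$ one vertex at a time, with a tube obtained at every step.

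    Suppose that $W$ is $T$-even. Grow $S$ to a component $D$ of $W$. Since $H^j(W,S)\neq0$, while $H^j(W,D)=0$ by Lemma~\ref{lem:ends}(2), there is a step from $R$ to $R+x$ at which $H^j(W,R)\to H^j(W,R+x)$ is not injective. By \eqref{eq:les}, $H^{j-1}(W-x,R)\neq0$. The induction hypothesis gives $S\subseteq R\subseteq T$ and $j-1=d(W-x)$. Hence $j=d(W)$ by \eqref{eq:d}.

    Suppose that $W$ is $T$-odd. Let $S_0$ consist of one vertex of $S\setminus T$ if there is one, and let $S_0=\varnothing$ otherwise. Grow $S_0$ to $S$. Since $H^j(W,S)\neq0$, while $H^j(W,S_0)=0$ by Lemma~\ref{lem:ends}(1), there is a step from $R$ to $R+x$ at which $H^j(W,R)\to H^j(W,R+x)$ is not surjective. By \eqref{eq:les}, $H^j(W-x,R)\neq0$. The induction hypothesis gives $S_0\subseteq R\subseteq T$ and $j=d(W-x)$. By the choice of $S_0$, this forces $S\subseteq T$. In particular $x\in T$, and $j=d(W)$ by \eqref{eq:d}.
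\end{proof}

\begin{example}
    Let $G$ be the path with vertices $1,2,3,4$ in this order, and let $T=V$. The complex $C(V,\varnothing)$ has the basis element $\{1234\}$ in degree $1$, and the basis elements $\{12,1234\}$, $\{23,1234\}$, $\{34,1234\}$ in degree $2$. Its cohomology is $\Q^2$ in degree $d(V)=2$, in agreement with $a(G)=2$.
\end{example}

\section{Rational Betti numbers of $M(G)$}\label{sec:betti}

It remains to recognize the complexes $C_T(V,\varnothing)$ inside the cellular chains of $M(G)$. The next lemma is a dual form of the Suciu--Trevisan formula \cite{ST} for this manifold.

\begin{lemma}\label{lem:split}
    For every $i$, we have $H_i(M(G);\Q)\cong\bigoplus_{T\subseteq V}H_T^{|V|-i}(V,\varnothing)$.
\end{lemma}

\begin{proof}
    The characters of $\Gamma$ are $\rho_T(g)=(-1)^{\sum_{v\in T}g_v}$ for $T\subseteq V$, and the rational cellular chain complex is the direct sum of the corresponding eigenspaces. The cells over $F_N$ span the permutation module $\Q[\Gamma/\Gamma_N]$, whose $\rho_T$-eigenspace is spanned by
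    $$
        [N]=\sum_{g\in\Gamma}\rho_T(g)\,(N,g+\Gamma_N).
    $$
    This chain has dimension $|V|-|N|$. It is nonzero exactly when $\rho_T$ is trivial on $\Gamma_N$, that is, when $N$ is $T$-even. By \eqref{eq:boundary}, $\partial[N]=\sum_I\varepsilon(N,I)\,[N+I]$, and the terms with $I$ $T$-odd are zero. Comparing with \eqref{eq:delta}, we see that $N\mapsto[N]$ identifies $C_T(V,\varnothing)$ with the $\rho_T$-eigenspace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    If $|T|$ is odd, then $C_T(V,\varnothing)=0$ by Lemma~\ref{lem:ends}(1), and $sa(G|_T)=0$. Let $|T|=2k$. By Proposition~\ref{prop:key}, the cohomology of $C_T(V,\varnothing)$ lies in the single degree $|V|-k$. By Lemma~\ref{lem:count}, its Euler characteristic is $(-1)^{|V|-2k}sa(G|_T)$. Therefore
    $$
        \dim H_T^{|V|-k}(V,\varnothing)=(-1)^k sa(G|_T).
    $$
    A dimension is nonnegative, so this number is $a(G|_T)$. Now Lemma~\ref{lem:split} gives
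    $$
        \beta_i(M(G))=\sum_{|T|=2i}a(G|_T)=a_i(G)
    $$
    and
    \[
        \chi(M(G))=\sum_i(-1)^i\beta_i(M(G))=\sum_{T\subseteq V}sa(G|_T)=b(G).\qedhere
    \]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:triangle}]
    Take $T=V$ and put $E(W,S)=\dim H^{d(W)}(W,S)$. Proposition~\ref{prop:key} and Lemma~\ref{lem:count} give $E(W,\varnothing)=a(G|_W)$, and Lemma~\ref{lem:ends} gives the zero values. By Proposition~\ref{prop:key} and \eqref{eq:d}, the long exact sequence \eqref{eq:les} reduces to a short exact sequence. Its middle term is $H^{d(W)}(W,S+x)$ if $|W|$ is odd, and $H^{d(W)}(W,S)$ if $|W|$ is even. Taking dimensions yields the two recurrences.
\end{proof}

\begin{example}
    For a complete graph, $E(W,S)$ depends only on $|W|$ and $|S|$. The first values are as follows.
    $$
    \begin{array}{|c|ccccccc|}
        \hline
        E(W,S) & |S|=0 & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
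        |W|=0 & 1 & & & & & & \\
        1 & 0 & 1 & & & & & \\
        2 & 1 & 1 & 0 & & & & \\
        3 & 0 & 1 & 2 & 2 & & & \\
        4 & 5 & 5 & 4 & 2 & 0 & & \\
        5 & 0 & 5 & 10 & 14 & 16 & 16 & \\
        6 & 61 & 61 & 56 & 46 & 32 & 16 & 0\\ \hline
    \end{array}
    $$
    Odd rows are filled from left to right and even rows from right to left. The first column recovers the secant numbers $a(K_{2n})=1,1,5,61,\dots$ found in \cite{CP}.
\end{example}

\end{document}
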